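# Multidimensional entropic uncertainty relation with quantum memories in position and momentum spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hertz, Vanbever and Cerf showed that the entropies of two $n$-tuples of commuting quadratures add up to at least $\ln((\pi e)^n|\det K|)$, where $K$ is the commutator matrix. The known relations with quantum side information contain $2\pi$ in place of $\pi e$. We find the optimal bound when each entropy is replaced by a weighted average of entropies conditioned on $k$ arbitrary quantum memories, by proving that Gaussian states determine it. For equal weights, the memories lower the bound by $n\Delta_k$, where $\Delta_2=\ln(e/2)$ and $\Delta_k=2e^{-k}+O(k^3e^{-2k})$. We also prove that the bound is not lowered at all by a memory whose joint state with the system has a positive partial transpose. Such states therefore never violate the entropic steering inequality for quadratures.

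## I. Introduction

Hirschman [1] expressed the incompatibility of position and momentum through Shannon differential entropies, as $h(x)+h(p)\ge\ln(2\pi)$ (we take $\hbar=1$). Białynicki-Birula and Mycielski [2] and Beckner [3] raised the constant to its optimal value $\ln(\pi e)$. Building on work of Huang [4], Hertz, Vanbever and Cerf [5] treated any two $n$-tuples $\vec y$ and $\vec z$ of quadratures, each made of mutually commuting observables. They obtained
$$h(\vec y)+h(\vec z)\ge\ln\big((\pi e)^n|\det K|\big),\qquad K_{ij}=[y_i,z_j].\tag{1}$$
The subject is reviewed in [6]. Recent developments include four quadratures [7] and covariance-dependent corrections [8], both without side information.

In cryptography, the relevant uncertainty is that of an observer who holds a quantum memory [9]. For two separate memories, Furrer et al. [10] proved
$$h(x|B_1)+h(p|B_2)\ge\ln(2\pi)\tag{2}$$
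and showed that this constant is optimal. For one memory and a measured mode $A$, Frank and Lieb [11] proved $h(x|B)+h(p|B)\ge\ln(2\pi)+S(A|B)$, which De Palma and Trevisan [12] extended to general families of quadratures. These relations do not contain Eq. (1): for a pure state with no memory, they fall short of it by $\ln(e/2)$ per mode. To our knowledge, the constant $\pi e$ has been established only for classical memories [10], and hence for separable states.

In this paper, we extend Eq. (1) to quantum memories with optimal constants. Theorem 1 gives the best bound, over all states, for any weighted sum of entropies conditioned on memories $B_1,\dots,B_k$. For equal weights it reads
$$\frac1k\sum_{i=1}^k\big[h(\vec y|B_i)+h(\vec z|B_i)\big]\ge\ln\big((\pi e)^n|\det K|\big)-n\Delta_k ,\tag{3}$$
and Theorem 2 shows that $\Delta_k\sim2e^{-k}$. No bound on the energy or on the size of the memories is needed. Theorem 1 contains Eq. (2) as a case with $k=2$, and Eq. (1) as the limit $k\to\infty$ with trivial memories. Theorem 3 shows that Eq. (1) holds unchanged after conditioning on a quantum memory if the joint state has a positive partial transpose (PPT).

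The proofs interpolate along a Gaussian noise flow, following Stam [13] and the quantum versions of his method [12, 14]. We use the integral decomposition of the Kubo–Mori metric from the theory of monotone metrics [15], and the commuting variables of an Arthurs–Kelly measurement [16]. Without memory, our Fisher information bound amounts to results of Carlen [17]. The new ingredient is that the noise carries quantum memories of its own. We choose it to be nearly optimal among Gaussian states, and show that any state violating the Fisher information bound would produce a better Gaussian state.

Section II introduces variance profiles, which describe Gaussian conditional entropies. Section III proves a de Bruijn inequality and then the three theorems. Section IV concludes with a conjecture on unequal weights.

## II. Conditional entropies and variance profiles

Throughout, the measured system $A$ has at least $n$ modes, $\det K\neq0$, and $\vec y,\vec z$ have finite second moments. Memories have separable Hilbert spaces. If $\rho(\vec y)$ is the unnormalized state of $B$ given the outcome $\vec y$, then [10]
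$$h(\vec y|B)=-\int D\big(\rho(\vec y)\,\|\,\rho_B\big)\,d\vec y .$$
Up to a constant and the term $\langle|\vec y|^2\rangle/2$, this is minus the relative entropy of the measured state with respect to the product of a standard normal law and $\rho_B$. It therefore obeys data processing. It is also upper semicontinuous when the states converge in trace norm and the second moments converge. For finite-dimensional $B$, it is finite and obeys the chain rule.

We always write $u=1-v$, with $0<v<1$. For operators with finite second moments in a state $\varrho$, put $\langle F^\dagger G\rangle=\mathrm{Tr}[(F\sqrt\varrho)^\dagger G\sqrt\varrho]$ and
$$\langle F,G\rangle_v=v\langle F^\dagger G\rangle+u\langle GF^\dagger\rangle .$$
The associated seminorm satisfies
$$\|F\|_v^2=vL(F)+uR(F)=\|F^\dagger\|_u^2,\qquad L(F)=\langle F^\dagger F\rangle,\quad R(F)=\langle FF^\dagger\rangle .$$
For centered quadratures with covariance matrix $\gamma$ and commutator matrix $i\Omega$, the Gram matrix is $\gamma+i(v-\frac12)\Omega$, which is positive definite.

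An *ancilla* is a centered Gaussian state $\omega$ of one mode $(x_0,p_0)$ and $k$ memories $M_1,\dots,M_k$, each with finitely many modes. Its *profiles* are
$$V_i(v)=\min_m\|x_0-m\|_v^2,\qquad V_i'(v)=\min_m\|p_0-m\|_v^2,\tag{4}$$
where $m$ runs over complex linear combinations of the quadratures of $M_i$. The minimizing residuals, which depend on $v$, are denoted by $\xi_i$ and $\eta_i$. Profiles are positive, concave, and symmetric under $v\leftrightarrow u$.

A tuple $(W,W')=(W_i,W_i')_{i\le k}$ of nonnegative, concave, symmetric functions is *admissible* if, for every $\delta>0$, some ancilla has $V_i\le W_i+\delta$ and $V_i'\le W_i'+\delta$ for all $i$. Operations on tuples act componentwise, and $a:b=ab/(a+b)$ is the parallel sum, with $0:0=0$.

**Properties.**

1. *For an ancilla, $h(x_0|M_i)=\frac12\int_0^1\ln(2\pi eV_i)\,dv$, and similarly for $p_0$.*
2. *Pointwise limits of admissible tuples are admissible.*
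3. *In any state, let $X,P$ be observables and $\mathcal N_1,\dots,\mathcal N_k$ real spaces of observables, all with finite second moments. Assume that $\langle[X,P]\rangle=i$ and*
$$\langle[X,m]\rangle=\langle[P,m]\rangle=\langle[m,m']\rangle=0\qquad(m\in\mathcal N_i,\ m'\in\mathcal N_j,\ i\ne j).$$
*Then the functions $\inf_m\|X-m\|_v^2$ and $\inf_m\|P-m\|_v^2$, with $m$ in the complex span of $\mathcal N_i$, form an admissible tuple.*
4. *If $(V,V')$ and $(W,W')$ are admissible, so are $(V',V)$, $(cV,V'/c)$ for $c>0$, and $(V:W,\,V'+W')$.*
5. *If $\bar V$ is the geometric mean of the $2k$ profiles of an ancilla, the tuple with all entries equal to $\bar V$ is admissible.*

*Proof.* 1. Let $\gamma$ be an $l$-mode covariance matrix with symplectic eigenvalues $\nu_j$. Then $\det[\gamma+i(v-\frac12)\Omega]=\prod_j[\nu_j^2-(v-\frac12)^2]$, so the usual Gaussian entropy formula [18] can be written
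$$S=l+\tfrac12\int_0^1\ln\det[\gamma+i(v-\tfrac12)\Omega]\,dv .$$
Let $\gamma_M$ and $\gamma_{M|x}$ be the covariance matrices of $M_i$ before and after conditioning on $x_0$. Two Schur expansions of the Gram determinant of $(x_0,M_i)$ give
$$\langle x_0^2\rangle\det[\gamma_{M|x}+i(v-\tfrac12)\Omega]=V_i(v)\det[\gamma_M+i(v-\tfrac12)\Omega].$$
Insert this into $h(x_0|M_i)=h(x_0)+S(M_i|x_0)-S(M_i)$.

2. Pointwise convergence of concave functions is uniform on compact subintervals. Our functions are also symmetric and nondecreasing on $(0,\frac12]$. Hence $W^{(l)}\to W$ implies $\limsup_l\sup_v(W^{(l)}-W)\le0$.

3. First let the spaces be finite dimensional. Choose a basis in each, and treat $X$, $P$ and all basis elements as independent labels. Their second moments form a matrix $\gamma+\frac i2\Omega\ge0$ in which $\Omega$ is block diagonal. We choose the bases so that each memory block consists of canonical pairs and null directions of $\Omega$.

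Add $\delta\mathbb 1$ to $\gamma$. For each null direction, adjoin to that memory an uncorrelated conjugate quadrature of large variance. By the Schur complement criterion, the enlarged matrix is still positive, so it defines an ancilla. Its profiles are at most the infima computed with $\gamma+\delta\mathbb 1$. These infima decrease to the required functions as $\delta\to0$, and Property 2 applies.

For general spaces, take increasing finite-dimensional subspaces whose union contains minimizing sequences for every rational $v$. By concavity, the infima converge for all $v$.

4. The first two operations are a rotation and a squeezing. For the third, take two independent ancillas, with modes $(x_1,p_1)$ and $(x_2,p_2)$ and profiles $(V,V')$ and $(W,W')$. Apply Property 3 to $X=x_1$ and $P=p_1+p_2$, with $\mathcal N_i$ spanned by $x_1-x_2$ and the quadratures of both $i$th memories. The first infimum is $\min_c(|1-c|^2V_i+|c|^2W_i)=V_i:W_i$, and the second is at most $V_i'+W_i'$. The general case follows by monotonicity and Property 2.

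5. By Property 4, two positive admissible tuples give two others,
$$\Big(\tfrac{V+W}2,\ 2(V':W')\Big),\qquad\Big(2(V:W),\ \tfrac{V'+W'}2\Big).$$
Iterating these arithmetic and harmonic means converges to the geometric mean. The logarithms of positive admissible tuples thus form a closed, midpoint convex set, which is therefore convex. Now average over permutations of the memories and over the exchange of $V$ and $V'$. ∎

## III. Multidimensional uncertainty relations with memory

### A. Entropy increase under noise with side information

Consider one mode $(x,p)$ with a finite-dimensional memory $B$, together with an independent ancilla. Select one ancilla memory $M$, with profile $V$ and residual $\xi=x_0-b$. For $t>0$, let $Y=x+tx_0$.

A *test function* is a bounded $C^1$ map $f$ from $\mathbb R$ to the bounded operators on $BM$, with bounded derivative $\partial f$. We define a normalized Fisher information by
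$$J(t,v)=\sup_f\frac{|\langle f(Y),\xi\rangle_v|^2}{V(v)\,\|f(Y)\|_v^2}\le1 .\tag{5}$$

**Lemma 1.** *Every test function satisfies*
$$\langle f(Y),\xi\rangle_v=tV(v)\,\langle\partial f(Y)\rangle^*.\tag{6}$$
*Moreover, let $G$ be an independent standard normal variable, $T>1$, and $\sigma^2\ge V(\frac12)/T^2$. Then*
$$h(x+\sigma G|B)\ge h(x_0|M)+\ln T-\int_{1/T}^T\frac{dt}t\int_0^1J(t,v)\,dv.\tag{7}$$

*Proof.* Let $\omega(x_0)$ be the unnormalized state of $M$ given $x_0$. This function, and its products with $b$ on either side, are Schwartz functions in trace norm. Let $F=cx_0+m$, with $c$ real and $m$ a real quadrature of $M$. Since $\langle m,\xi\rangle_v=0$, Wick's formula gives
$$v\langle e^{iF}\xi\rangle+u\langle\xi e^{iF}\rangle=i\langle F,\xi\rangle_v\langle e^{iF}\rangle=icV\langle e^{iF}\rangle .$$
By uniqueness of characteristic functions,
$$x_0\,\omega(x_0)=v\,b\,\omega(x_0)+u\,\omega(x_0)\,b-V\partial\omega(x_0).$$
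With $\rho(x)$ the unnormalized state of $B$ given $x$, define
$$\tau(y)=\int\rho(y-tx_0)\otimes\omega(x_0)\,dx_0,\qquad j(y)=\int x_0\,\rho(y-tx_0)\otimes\omega(x_0)\,dx_0 .$$
These functions are smooth in $(t,y)$. They and their derivatives are bounded and integrable over $y$ in trace norm, locally uniformly in $t$. Writing $\mathcal D_v(F)=vF\tau+u\tau F$ and $\partial=\partial_y$, we have
$$\partial_t\tau=-\partial j,\qquad j=\mathcal D_v(b)-tV\partial\tau .$$
Thus $\langle f(Y),\xi\rangle_v=-tV\int\mathrm{Tr}(f^\dagger\partial\tau)\,dy$, and integration by parts proves Eq. (6).

To differentiate the entropy, we regularize it. For $\varepsilon>0$, put
$$H_\varepsilon(t)=\int\mathrm{Tr}\big[\varepsilon\ln\varepsilon-(\tau+\varepsilon)\ln(\tau+\varepsilon)\big]dy,\qquad f_v=-(\mathcal D_v+\varepsilon)^{-1}\partial\tau .$$
As $\varepsilon\downarrow0$, $H_\varepsilon$ increases to $h(Y|BM)+S(BM)$, and $S(BM)$ is finite and independent of $t$. The map $\mathcal D_v$ is positive and bounded on Hilbert–Schmidt operators, so $f_v$ is a test function. The identity
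$$\frac{\ln\lambda-\ln\lambda'}{\lambda-\lambda'}=\int_0^1\frac{dv}{v\lambda+u\lambda'}$$
gives $\partial\ln(\tau+\varepsilon)=-\int_0^1f_v^\dagger\,dv$. Consequently,
$$\frac{dH_\varepsilon}{dt}=-\int\mathrm{Tr}\big[j\,\partial\ln(\tau+\varepsilon)\big]dy=\int_0^1\big[\langle f_v(Y),\xi\rangle_v+\langle f_v(Y),b\rangle_v\big]dv.\tag{8}$$
Next,
$$Q:=\langle\partial f_v(Y)\rangle=\int\mathrm{Tr}\big[f_v^\dagger(\mathcal D_v+\varepsilon)f_v\big]dy\ge\|f_v(Y)\|_v^2 .$$
Equations (5) and (6) imply $t^2VQ\le J$. Hence the first term in Eq. (8) is $tVQ\le J/t$, and $\|f_v(Y)\|_v^2\le1/(t^2V)$ uniformly in $\varepsilon$.

We claim that the second term tends to zero. By the uniform bound, it suffices to replace $b$ by a Fock-space truncation $\tilde b$, since these truncations approximate $b$ in $\|\cdot\|_v$. The operator $\tilde b$ has finite rank on $BM$. Because $\tau\ge0$, the compression of $\partial\tau$ to $\ker\tau$ vanishes, so $\partial\tau$ is orthogonal to $\ker\mathcal D_v$. Dominated convergence then gives
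$$\langle f_v(Y),\tilde b\rangle_v=\int\mathrm{Tr}\big[(\mathcal D_vf_v)^\dagger\tilde b\big]dy\ \longrightarrow\ -\int\mathrm{Tr}(\partial\tau\,\tilde b)\,dy=0 .$$
Furthermore, $|\langle f_v(Y),b\rangle_v|\le\langle x_0^2\rangle^{1/2}/(t\sqrt V)$. This is integrable in $v$, since $V\ge2\min(u,v)V(\frac12)$. Integrating Eq. (8) and letting $\varepsilon\to0$ yields
$$h(x+Tx_0|BM)-h(x+x_0/T|BM)\le\int_{1/T}^T\frac{dt}t\int_0^1J\,dv .$$

Conditioning also on $x$ shows that the first entropy is at least $h(x_0|M)+\ln T$. At $v=\frac12$, the estimator $b$ is a real quadrature. Measuring it and subtracting $b/T$ shows that the second entropy is at most $h(x+\xi/T|B)$, where $\xi$ is an independent normal variable of variance $V(\frac12)$. This is at most $h(x+\sigma G|B)$. ∎

### B. Optimal relation for several quantum memories

Let $\alpha$ and $\beta$ be probability vectors on $\{1,\dots,k\}$. Terms of zero weight are omitted. Define
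$$\Phi(V,V')=\frac12\sum_i\int_0^1\big[\alpha_i\ln(2V_i)+\beta_i\ln(2V_i')\big]dv,\qquad\Delta(\alpha,\beta)=-\inf_{\text{ancillas}}\Phi.\tag{9}$$
This optimization involves only covariance matrices. By Property 1, the weighted entropy sum of an ancilla equals $\ln(\pi e)+\Phi$. We can now state the main result.

**Theorem 1.** *Let $\vec y$ and $\vec z$ be two $n$-tuples of commuting quadratures of $A$, with commutator matrix $K$. Every state of $AB_1\cdots B_k$ satisfies*
$$\sum_{i=1}^k\big[\alpha_i\,h(\vec y|B_i)+\beta_i\,h(\vec z|B_i)\big]\ge\ln\big((\pi e)^n|\det K|\big)-n\Delta(\alpha,\beta).\tag{10}$$
*The bound is optimal and is approached by Gaussian states.*

*Proof.* **Reduction to one mode.** Set $\vec x=\vec y$ and $\vec p=i(K^T)^{-1}\vec z$. These are the canonical quadratures of $n$ modes, and $h(\vec z|B_i)=h(\vec p|B_i)+\ln|\det K|$. We discard the other modes of $A$. Taking $n$ copies of an ancilla shows that the bound cannot be improved. To prove it, we may assume $\Delta<\infty$.

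Apply local truncation channels to the memories. By upper semicontinuity, it suffices to treat finite-dimensional $B_i$. The chain rule, used in opposite orders, and data processing give
$$h(\vec x|B_i)\ge\sum_lh(x_l|x_{<l}\,p_{>l}B_i),\qquad h(\vec p|B_i)\ge\sum_lh(p_l|x_{<l}\,p_{>l}B_i).$$
For almost every outcome $(x_{<l},p_{>l})$, the conditional state of mode $l$ has finite second moments. It thus suffices to treat one mode $(x,p)$.

**Choice of the ancilla.** The infimum in Eq. (9) need not be attained, so we penalize it, in the spirit of Ekeland's principle [19]. Let
$$\Lambda=\ln\max_i\{1,\,V_i(\tfrac12),\,V_i'(\tfrac12)\}.$$
For $0<\mu<1$, choose an ancilla $\omega_\mu$ that minimizes $\Phi+\mu\Lambda$ to within $\mu^2$. By monotone convergence, the infimum over admissible tuples equals that over ancillas. For each fixed ancilla $\omega$,
$$-\Delta+\mu\Lambda(\omega_\mu)\le\Phi(\omega)+\mu\Lambda(\omega)+\mu^2 .$$
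Since $\Phi(\omega)$ can be arbitrarily close to $-\Delta$, we have $\mu\Lambda(\omega_\mu)\to0$ as $\mu\to0$.

**Fisher information bound.** Let $(V,V')$ be the profiles of $\omega_\mu$. In the product of the given state with $\omega_\mu$, consider the commuting observables
$$Y=x+tx_0,\qquad Z=p-p_0/t .$$
Let $J_i$ be the quantity (5) for $Y,\xi_i$ and the memories $B_iM_i$. Let $J_i'$ be its counterpart for $Z,\eta_i$. We claim that, for every $t>0$,
$$\mathcal J(t):=\sum_i\int_0^1(\alpha_iJ_i+\beta_iJ_i')\,dv\le1+5\mu.\tag{11}$$

Apply Property 3 to the canonical pair $X=Y/t$, $P=p_0$. Take $\mathcal N_i$ to be the span of the quadratures of $M_i$ and of all observables
$$f(Y)-\langle\partial f(Y)\rangle\,Y,\qquad g(Z),$$
where $f,g$ are Hermitian test functions on $B_iM_i$. All these observables commute with $Y$, and those with different indices $i$ commute with each other. Their commutators with $p_0$ have zero mean, because $[f(Y),p_0]=it\,\partial f(Y)$. We obtain an admissible tuple $(W,W')$.

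If $\langle\partial f(Y)\rangle=1/t$, then $X-f(Y)$ lies in the complex span of $\mathcal N_i$, and Eq. (6) gives $\langle f(Y),\xi_i\rangle_v=V_i$. Similarly, $\eta_i-g(Z)$ is an allowed residual for $P$. Optimizing over $f$ and $g$ gives
$$W_i\le V_i/J_i,\qquad W_i'\le V_i'(1-J_i').$$
By Property 4, the tuple $\tilde V=V:(W/\mu)$, $\tilde V'=V'+\mu W'$ is admissible. It obeys
$$\tilde V_i\le\frac{V_i}{1+\mu J_i},\qquad\tilde V_i'\le V_i'\,[1+\mu(1-J_i')].$$
In particular, $\Lambda$ increases by at most $\mu$. Near-optimality of $\omega_\mu$ and the bounds $c-c^2/2\le\ln(1+c)\le c$ for $c\ge0$ give
$$-2\mu^2\le\Phi(\tilde V,\tilde V')-\Phi(V,V')\le\frac\mu2\Big[1-\mathcal J(t)+\frac\mu2\Big].$$
This proves Eq. (11).

**Integration.** Fix $0<\sigma<1$ and put $T=e^{\Lambda(\omega_\mu)/2}/\sigma$. Apply Lemma 1 to $x$ with noise $x_0$, and to $p$ with noise $-p_0$, substituting $t\to1/t$ in the second case. The weighted sum of the resulting inequalities is
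$$\sum_i\big[\alpha_ih(x+\sigma G|B_i)+\beta_ih(p+\sigma G|B_i)\big]\ge\ln(\pi e)+\Phi(V,V')+\int_{1/T}^T[1-\mathcal J(t)]\frac{dt}t.\tag{12}$$
The right side is at least $\ln(\pi e)-\Delta-10\mu\ln T$. As $\mu\to0$, we have $\mu\ln T\to0$. Finally, let $\sigma\to0$ and use upper semicontinuity. ∎

### C. Equal weights and extendible states

Write $\Delta_k$ for the constant (9) with $\alpha_i=\beta_i=1/k$. To evaluate it, we need a constraint expressing that different memories commute. Let $a=(x_0+ip_0)/\sqrt2$ and
$$U(v)=\frac1k\sum_i\min_m\|a-m\|_v^2,$$
where $m$ ranges over $M_i$ as in Eq. (4).

**Lemma 2.** *For $k\ge2$, every ancilla satisfies $V_iV_j'\ge uv$ for $i\neq j$, and*
$$U(v)\,[U(w)-u+w]\ge uv,\qquad w=\frac u{k-1}.\tag{13}$$

The case $v=1/k$ of Eq. (13) is a form of the extendibility condition of Lami et al. [20].

*Proof.* If $|\langle[H,F^\dagger]\rangle|=1$, two applications of the Cauchy–Schwarz inequality give
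$$1\le\sqrt{R(F)R(H)}+\sqrt{L(F)L(H)}\le\frac{\|F\|_v\|H\|_u}{\sqrt{uv}}.\tag{14}$$
Taking $F=\xi_i$ and $H=\eta_j^\dagger$ proves the first claim.

For the second, let $F_i$ and $G_i$ be the optimal residuals of $a$ at $v$ and at $w$, and put $H_i=\frac1{k-1}\sum_{j\ne i}G_j$. Then $[H_i,F_i^\dagger]=1$. Averaging Eq. (14) and using Cauchy–Schwarz gives
$$uv\le U(v)\,\frac1k\sum_i\|H_i\|_u^2 .$$
We have $\|H_i\|_u^2=R(H_i)+u[H_i^\dagger,H_i]$, where the commutator is a scalar. Convexity gives $\sum_iR(H_i)\le\sum_iR(G_i)$. Since different memories commute,
$$\sum_i\big([H_i^\dagger,H_i]+1\big)=\frac1{k-1}\sum_i\big([G_i^\dagger,G_i]+1\big).$$
Hence $\frac1k\sum_i\|H_i\|_u^2\le U(w)-u+w$. ∎

**Theorem 2.** *The optimal constants $\Delta_k$ in Eq. (3) are positive and nonincreasing, with $\Delta_2=\ln(e/2)$. For $k\ge10$,*
$$2e^{-k}-4k^2e^{-2k}\le\Delta_k\le2e^{-k}+8k^3e^{-2k}.\tag{15}$$

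*Proof.* We use the entropy of a thermal state with mean photon number $N$,
$$s(N)=(1+N)\ln(1+N)-N\ln N=\int_0^1\ln(1+N/v)\,dv .$$
It is increasing, and $N(1-\ln N)\le s(N)\le N(1+N-\ln N)$.

Monotonicity of $\Delta_k$ follows by averaging over subsets of memories. The first claim of Lemma 2 gives $\Delta_2\le-\frac12\int_0^1\ln(4uv)\,dv=\ln(e/2)$. Conversely, a two-mode squeezed vacuum shared with the first memory has $-\Phi=s(N)-\ln(2N+1)$, which tends to $\ln(e/2)$ as $N\to\infty$.

**Lower bound.** Take a two-mode squeezed vacuum with $kN$ photons per mode on average, and divide its second mode equally among the $k$ memories with beam splitters. The measured mode has variance $kN+\frac12$, each memory has variance $N+\frac12$, and their squared covariance is $N(1+kN)$. With $q_1=v/(v+N)$ and $q_2=u/(u+N)$, Eq. (4) gives
$$2V_i=2V_i'=(1+kN)(q_1+q_2)-1\le q_1q_2\Big(1+2kN+\frac{kN^2}v+\frac{kN^2}u\Big),$$
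where we used $q_1+q_2-1\le q_1q_2$. Therefore
$$\Delta_k\ge2s(N)-2kN-2s(kN^2).$$
This is positive for small $N$. At $N=e^{-k}$, it gives the lower bound in Eq. (15).

**Upper bound: reduction to a linear problem.** Let $k\ge10$. For an ancilla, put $\varphi(v)=\ln(U(v)/u)$, and let $d\nu=2u\,dv$. Using the residuals $(\xi_i\pm i\eta_i)/\sqrt2$, and then the weighted arithmetic–geometric mean inequality, we get
$$\frac1k\sum_i(V_i+V_i')\ge U(v)+U(u)\ge e^{u\varphi(v)+v\varphi(u)} .$$
The logarithm of the last expression integrates to $\int\varphi\,d\nu$. Any given ancilla has $\Phi=\int_0^1\ln(2\bar V)\,dv$, and by Property 5 there are ancillas with all profiles at most $\bar V+\delta$. Applying the last display to these and letting $\delta\to0$ gives
$$\Delta_k\le-\inf_{\text{ancillas}}\int\varphi\,d\nu.\tag{16}$$

Equation (13) can be rewritten as
$$e^{\varphi(v)}\Big[1+\frac{1-w}v\big(e^{\varphi(w)}-1\big)\Big]\ge1 .$$
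Since $1-w\ge v$, Bernoulli's inequality turns this into the linear constraint
$$v\varphi(v)+(1-w)\varphi(w)\ge0.\tag{17}$$
Define $\theta$ by $1/\theta=1+\sqrt{(k-3)/(3k-3)}$, so that $1.5<1/\theta<1.6$. Integrating Eq. (17) against $(2u/\theta)\,du$ over $0<u<\theta$ gives $\int\varphi\,d\tilde\nu\ge0$, where
$$d\tilde\nu=\zeta\,d\nu,\qquad\zeta(v)=\frac v\theta\Big[\mathbf 1_{v>1-\theta}+(k-1)^2\,\mathbf 1_{v<\theta/(k-1)}\Big].$$
The total mass of $\tilde\nu$ is $2\theta-2k\theta^2/(3k-3)=1$. Direct integration also gives
$$\int\frac{d\tilde\nu}u=2=\int\frac{d\nu}u,\qquad\int\frac{d\tilde\nu}v=2(k-1).\tag{18}$$
Thus $\nu-\tilde\nu$ annihilates both the constants and the function $r=v/u$.

As a function of $r$, $e^\varphi$ is an average of terms $\min_m(R+rL)(a-m)$. Diagonalize the forms $R$ and $L$ simultaneously. Each term then becomes $[\sum_jc_j/(R_j+rL_j)]^{-1}$, with nonnegative coefficients. So $e^\varphi$ is positive for $r>0$, is analytic off $(-\infty,0]$, and has nonnegative imaginary part in the upper half-plane. Every such function has the exponential representation [21, Chapter 6]
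$$\varphi=\text{const}+\int_0^\infty\Big(\frac1{1+\lambda}-\frac1{r+\lambda}\Big)\chi(\lambda)\,d\lambda,\qquad0\le\chi\le1 .$$
The absolute value of the kernel integrates to $|\ln r|$, so Fubini's theorem applies. We obtain
$$-\int\varphi\,d\nu\le-\int\varphi\,d(\nu-\tilde\nu)\le\int_0^\infty\max\{E(\lambda),0\}\,d\lambda,\qquad E(\lambda)=\int\frac{d(\nu-\tilde\nu)}{r+\lambda}.\tag{19}$$

**Upper bound: estimate of $E$.** The function $1-\zeta$ has the sign pattern $+,-,+,-$, with changes at $v=\theta/(k-1)^2$, $\theta/(k-1)$ and $\theta$. Let $c(r)$ be the monic cubic vanishing at the corresponding values of $r$. Then $c(r)(1-\zeta)\le0$. For $0<\lambda_1<\lambda$, integrate $c(r)/[(r+\lambda_1)(r+\lambda)]$ against $\nu-\tilde\nu$ and expand in partial fractions. The affine part drops out, leaving
$$|c(-\lambda)|\,E(\lambda)\le|c(-\lambda_1)|\,E(\lambda_1).$$
Hence, once $E$ is nonpositive, it remains so.

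For $\lambda<1$, substitute $\lambda=N/(1+N)$. Then $E\,d\lambda=\tilde E\,dN$, where
$$\tilde E(N)=\int\frac{d(\nu-\tilde\nu)}{v+N}=-2\ln N-2k+2s(N)+\int\frac{N\,d\tilde\nu}{v(v+N)}$$
by Eq. (18). We have $\zeta\le\kappa v$ with $\kappa=1.6(k-1)^2$, and $N/(v+N)\le\ln(1+N/v)$. The last integral is therefore at most $2\kappa s(N)$. For $N\le2e^{-k}$,
$$(1+\kappa)s(N)\le2(1+\kappa)(k+1)e^{-k}\le3.2\,k^3e^{-k}=:\delta_k<0.15 .$$
Put $N_1=e^{\delta_k-k}$, which is less than $2e^{-k}$. Then $\tilde E(N)\le2\ln(N_1/N)$ for $N\le N_1$, and $E$ is nonpositive beyond the corresponding value of $\lambda$. Equations (16) and (19) give
$$\Delta_k\le\int_0^{N_1}2\ln(N_1/N)\,dN=2N_1\le2e^{-k}(1+1.25\,\delta_k),$$
which is the upper bound in Eq. (15). ∎

For $\alpha=(1,0)$ and $\beta=(0,1)$, the computation used for $\Delta_2$ again gives $\Delta=\ln(e/2)$. Theorem 1 thus recovers Eq. (2).

A state $\rho_{AB}$ is *$k$-extendible* if some state of $AB_1\cdots B_k$ has all marginals $\rho_{AB_i}$ equal to it. For such states, Eq. (3) becomes
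$$h(\vec y|B)+h(\vec z|B)\ge\ln\big((\pi e)^n|\det K|\big)-n\Delta_k.\tag{20}$$
This constant is also optimal. Indeed, permuting the memories at random and giving each a copy of the permutation makes the marginals equal without changing the left side of Eq. (3). Equation (20) applies, for example, to any optical memory that has crossed a pure-loss channel of transmissivity at most $1/k$.

### D. States with positive partial transpose

For PPT states, which may be entangled, no correction is needed.

**Theorem 3.** *If $\rho_{AB}$ has a positive partial transpose, then*
$$h(\vec y|B)+h(\vec z|B)\ge\ln\big((\pi e)^n|\det K|\big),\tag{21}$$
*and the bound is attained.*

*Proof.* The reduction in Theorem 1 uses only local operations, which preserve the PPT property. We may therefore assume one mode and a finite-dimensional $B$. Take the vacuum, with no memory, as the ancilla. Then $V=V'=\frac12$, $\xi=x_0$, $\eta=p_0$ and $\Phi=0$.

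For test functions $f,g$ on $B$, put
$$F_\pm=f(Y)\pm ig(Z),\qquad c=\langle x_0f(Y)\rangle+\langle p_0g(Z)\rangle .$$
Here $x_0$ commutes with $f(Y)$, $p_0$ commutes with $g(Z)$, and $p_0|0\rangle=ix_0|0\rangle$. Hence $c=\langle x_0F_-\rangle=\langle F_+x_0\rangle$, and Cauchy–Schwarz gives
$$2|c|^2\le L(F_-),\qquad2|c|^2\le R(F_+).$$
Apply the same inequalities to the state $\rho^{T_B}$ and the functions $f^T,g^T$. The number $c$ is unchanged. Since $F_\pm$ are matrix-valued functions of the commuting pair $(Y,Z)$, transposition exchanges $L$ and $R$. So $2|c|^2$ is also bounded by $R(F_-)$ and by $L(F_+)$. Consequently,
$$2|c|^2\le\tfrac12\big(\|F_+\|_v^2+\|F_-\|_v^2\big)=\|f(Y)\|_v^2+\|g(Z)\|_v^2 .$$
Optimizing over $f$ and $g$ gives $J+J'\le1$ for all $t$ and $v$. Equation (12), with $k=1$ and $\sigma\to0$, now proves Eq. (21). The vacuum of the modes $(\vec x,\vec p)$ gives equality. ∎

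By data processing, Eq. (21) still holds if $B$ is replaced in its two terms by the outcomes of two arbitrary measurements. No PPT state can therefore violate the entropic steering inequality of Walborn et al. [22], although some PPT states are steerable [23].

A covariance-based relation also follows. Let $\gamma^y$ and $\gamma^z$ be the mean-square error matrices of any estimates of $\vec y$ and $\vec z$ obtained by measuring $B$. The Gaussian upper bound on entropy gives, for PPT states,
$$(\det\gamma^y)^{1/2}(\det\gamma^z)^{1/2}\ge|\det K|/2^n .$$
For Gaussian states and Gaussian measurements, the absence of steering under the PPT condition was shown in [24, 25].

## IV. Conclusions

We have extended the commutator-matrix relation (1) to quantum side information. For any number of separate memories and any weights, Gaussian states determine the optimal bound. With equal weights, the loss per mode decreases from $\ln(e/2)$ for two memories to asymptotically $2e^{-k}$ for $k$ memories. The constants of Hirschman and Beckner are thus the two ends of one sequence of optimal constants. For PPT states there is no loss.

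For $k\ge3$, we have the exact variational formula (9), but no closed form for $\Delta_k$. The asymptotics for unequal weights also remain open. Dividing a weakly squeezed mode unequally among the memories suggests the following answer.

**Conjecture 1.** *As $\max_i(\alpha_i+\beta_i)\to0$,*
$$\Delta(\alpha,\beta)\sim\sum_i(\alpha_i+\beta_i)\,e^{-2/(\alpha_i+\beta_i)}.$$

Theorem 2 proves this for equal weights, and Theorem 1 reduces the general case to a problem about covariance matrices.
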